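# Dense periodic directions at every point of irrational right triangles and parallelograms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Troubetzkoy proved that in an irrational right triangle the periodic billiard directions are dense at every point outside a countable set. We remove the exceptional set. We also prove the same statement for all irrational parallelograms, isosceles triangles, right and isosceles trapezoids, and simple polygons in which all angles but two are right.

## 1. Introduction

A polygon is *irrational* if one of its angles is not a rational multiple of $\pi$.

An orbit that hits a right-angled corner has a unique continuation by continuity: it reverses. We continue it in this way, as in [T1]; see also the remark on regularisable vertices in [T2]. All other vertices are *singular*, and orbits stop there. An orbit is *regular* if it meets no vertex at all.

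**Previous results.** In a rational polygon, periodic directions are dense (Masur [M]) and periodic orbits are dense in phase space [BGKT]. Periodic directions are dense at almost every point (Vorobets [V]), and in fact at all but finitely many points (Nguyen–Pan–Su [NPS]). These results rest on Teichmüller dynamics of compact translation surfaces.

Much less is known for irrational polygons. Cipra, Hanson and Kolan [CHK] showed that almost every perpendicular orbit in a right triangle is periodic. A recent preprint of Forni [F] gives at least one periodic orbit in every polygon. The best density result I know is still Troubetzkoy's [T2], which extends [T1]:

> In an irrational right triangle, periodic orbits are dense in phase space, and periodic directions are dense at every point outside an at most countable set.

**New results.** Call an irrational polygon *admissible* if it is one of the following:

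1. a simple polygon in which all angles but two equal $\pi/2$, for example a right triangle, a right trapezoid, or a rectangle with one corner cut off;
2. a parallelogram;
3. an isosceles triangle or an isosceles trapezoid.

There is no condition on the side lengths and no Diophantine condition on the angles.

**Theorem 1.** *Let $P$ be admissible. For every $p\in P$ other than a singular vertex, the orbit of $(p,\theta)$ is periodic for a dense set of $\theta\in S^1$.*

**Theorem 2.** *Let $P$ be admissible and let $\Theta\subset S^1$ be a nonempty open arc. For all but finitely many $p\in P$, there is $\theta\in\Theta$ such that the orbit of $(p,\theta)$ is regular and periodic.*

Theorem 1 is optimal, since no periodic orbit passes through a singular vertex. Tables of types 2 and 3 have no right angles, so there the orbits it provides are regular.

Theorem 2 shows that the result of [T2] is also strengthened if orbits are stopped at right angles. For each $\delta>0$, the regular periodic directions are $\delta$-dense at all but *finitely* many points. Letting $\delta\to0$ recovers both statements of [T2], now for every admissible polygon. For type 1, I do not prove that the finite set in Theorem 2 contains only vertices.

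For general irrational parallelograms and right or isosceles trapezoids, even density in phase space appears to be new.

**Method.** Beams through a right angle have a half-turn symmetry, as exploited in [T1, T2]. We show that any orbit segment, viewed as a source of nearly parallel rays, can be reflected onto itself by such a half-turn (Proposition 3). Composing two half-turns gives a translation, and hence a periodic orbit.

The proof of Proposition 3 counts the shadows cast by singular points. It relies on a uniform sublinear bound for the number of directions an orbit can take (Proposition 5). We use neither perpendicular orbits nor the theorems quoted above.

## 2. A flat sphere and its cyclic cover

A *pole* is a cone point of angle $\pi$. We treat it as an orbifold point with chart $\mathbb R^2\to\mathbb R^2/\pm1$, so a geodesic that hits a pole reverses.

To an admissible $P$ we associate a flat sphere $M$.

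- For type 1, $M$ is the double of $P$.
- For type 2, $M$ is the double modulo the central symmetry of each sheet.
- For type 3, $M$ is the double modulo the axial reflection composed with the exchange of sheets.

In each case $M$ has $k\ge1$ poles and two other cone points $A,B$. Their angles are $\beta$ and $k\pi-\beta$, with $\beta\notin\pi\mathbb Q$. Put $M^\circ=M\setminus\{A,B\}$. The geodesic flow of the double projects finite-to-one onto both the billiard flow and the geodesic flow of $M^\circ$. So periodic billiard orbits correspond to closed geodesics of $M^\circ$.

Let $N^\circ$ be the topological universal cover of the annulus $M^\circ$. It is homeomorphic to a plane. Its completion $N$ adds two points of infinite angle, again called $A$ and $B$; these are its *singular points*.

A shortest path from $A$ to $B$ in $M$ is a straight simple arc avoiding the poles. Its lifts $e_n$ cut $N$ into closed discs $N_n$, $n\in\mathbb Z$, with $\partial N_n=e_n\cup e_{n+1}$. Following [T1], we call these discs *levels*. Each level has total angle $k\pi$ at the singular points. Write $N[m,n]=N_m\cup\dots\cup N_n$. A set is *confined* if it lies in some $N[-n,n]$.

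The holonomy of $N^\circ$ is generated by loops around poles, so it is $\{\pm1\}$. Thus directions modulo $\pi$ are globally defined on $N^\circ$ and constant along geodesics. The deck transformation $N_n\to N_{n+1}$ rotates them by $\pm\beta$.

Consequently, a geodesic that revisits a point is either periodic or retraces itself through a pole. A *saddle connection* is a geodesic segment with singular endpoints and no singular point in between. It is of one of two kinds:

- a *fold*, whose midpoint is a pole;
- a properly embedded line in $N^\circ$ containing no pole, which separates $N^\circ$ into two components.

**The exponential map.** Fix $o\in N^\circ$ and a flat chart centred at $o$. Let $\Sigma\subset\mathbb R^2$ be the set of initial velocities of geodesics from $o$ that first reach a singular point at time $1$. As on any compact flat cone surface, bounded subsets of $\Sigma$ are finite. Put
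$$\Omega=\mathbb R^2\setminus\bigcup_{s\in\Sigma}[1,\infty)s,$$
and let $E:\Omega\cup\Sigma\to N$ be the exponential map.

On $\Omega$, the map $E$ is locally an isometry or, over a pole, the quotient by a half-turn. Two such maps on a connected open set coincide if they coincide near one point.

Fix $H>2\operatorname{diam}M$. Every point of $N^\circ$ is joined to a singular point by a straight segment of length at most $\operatorname{diam}M$. Hence $\Omega$ contains no disc of diameter $H$, and we have:

**(V)** *If $C$ is open and convex, $0\in\overline C$ and $C\cap\Sigma=\emptyset$, then $C\subset\Omega$. In particular, $C$ contains no disc of diameter $H$.*

The main step is the following.

**Proposition 3.** *Suppose $J=(-d,d)\times\{0\}\subset\Omega$ with $d>0$, and let $\varepsilon>0$. There is $c=(x,y)$ with $x>0$ and $|y|\le\varepsilon x$ such that*
$$\Pi:=J+[0,2c]\subset\Omega\qquad\text{and}\qquad E(c)\text{ is a pole}.$$
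*In particular, $E(2c-z)=E(z)$ near $\Pi$. If $(d,0)\in\Sigma$, one can take $y>0$.*

## 3. Geodesics cross levels at sublinear speed

Let $SM$ be the unit tangent bundle of the orbifold $M^\circ$. It is a smooth manifold, with Liouville measure $\mu$. Let $X$ be the geodesic vector field and $Y$ the perpendicular horizontal field. They commute and preserve $\mu$. For $V\in\{A,B\}$, let $S_r(V)$ be the part of $SM$ over the open $r$-ball about $V$.

The next proof uses the Fourier calculus of Guillemin–Kazhdan [GK], developed for flat surfaces by Forni–Moll [FM]. The smoothing and the localised telescoping estimate are as in [O, §§3–4].

**Lemma 4.** *Let $f\in L^\infty(SM)$ satisfy $Xf=0$ as a distribution. Suppose there are constants $f_A,f_B$ such that*
$$\int_{S_r(V)}|f-f_V|^2\,d\mu=o(r^2)\qquad(r\to0,\ V=A,B).$$
*Then $f_A=f_B$.*

*Proof.* At distance more than $r$ from $A$ and $B$, convolve $f$ in the position variable with a smooth radial kernel of radius $r$, keeping the direction parallel. The result $f^r$ satisfies $Xf^r=0$.

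Choose a smooth cutoff $\chi$ that vanishes on the $2r$-balls about $A,B$, equals $1$ outside the $3r$-balls, and has $|\nabla\chi|\le2/r$. Let $w=\chi f^r+(1-\chi)f_V$ near $V$, and $w=f^r$ elsewhere. Then $Xw=0$ outside $S:=S_{3r}(A)\cup S_{3r}(B)$. The usual convolution estimates give
$$\int_S\big(|Xw|^2+|Yw|^2\big)\,d\mu\le \frac C{r^2}\sum_V\int_{S_{4r}(V)}|f-f_V|^2\,d\mu\longrightarrow0.\tag{1}$$

Decompose $w=\sum_l w_l$ into angular Fourier modes. The operators $\eta_\pm=(X\mp iY)/2$ shift the mode by $\pm1$, commute, and satisfy $\eta_+^*=-\eta_-$. Each $w_l$ is smooth and has compactly supported horizontal derivatives. Integration by parts therefore gives
$$\|\eta_+w_l\|^2=\|\eta_-w_l\|^2=:\mathcal E_l.$$
We have $(Xw)_{l+1}=\eta_+w_l+\eta_-w_{l+2}$ and $(-iYw)_{l+1}=\eta_+w_l-\eta_-w_{l+2}$. Hence
$$\mathcal E_l-\mathcal E_{l+2}=\operatorname{Re}\big\langle (Xw)_{l+1},(-iYw)_{l+1}\big\rangle_{L^2(S)}.$$
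Since $Xw,Yw\in L^2$, we have $\mathcal E_l\to0$ as $l\to\infty$. Summing over $l=0,2,4,\dots$ gives
$$\mathcal E_0\le\|Xw\|_{L^2(S)}\|Yw\|_{L^2(S)}.$$

By (1), the gradient of $w_0$ tends to zero in $L^2$ as $r\to0$. Also, $w_0$ converges locally in $L^2$ to the angular average of $f$. That average is therefore constant, and the hypothesis forces the constant to equal both $f_A$ and $f_B$. ∎

Let $\rho(L)$ be the supremum of the number of levels met by a geodesic segment in $N^\circ$ of length at most $L$.

**Proposition 5.** *The number $\rho(L)$ is finite, and $\rho(L)=o(L)$ as $L\to\infty$.*

*Proof.* Suppose not. After deck transformations, there are $n_j\to\infty$ and geodesic segments $\gamma_j$ from $e_0$ to $e_{n_j}$ of length at most $Cn_j$. We may assume that $\gamma_j$ meets these two arcs only at its endpoints. Then it neither repeats nor retraces itself. So it is a simple arc separating $A$ from $B$ in the disc $K_j=N[0,n_j-1]$.

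Consider the unit vectors over $K_j$ parallel to $\gamma_j$. Push their area measure forward to $SM$ and divide by $n_j$, obtaining $\mu_j$. Define $\mu_j'\le\mu_j$ in the same way, using only the side of $\gamma_j$ that contains $A$.

Rotation by $\beta$ on $\mathbb R/\pi\mathbb Z$ is uniquely ergodic. Hence $\mu_j\to\mu$, with $\mu$ suitably normalised. Along a subsequence, $\mu_j'\to f\mu$ with $0\le f\le1$.

For $\varphi\in C_c^\infty(SM)$, the divergence theorem gives $\int X\varphi\,d\mu_j'=O(1/n_j)$. Indeed, the flow is tangent to $\gamma_j$, so only $e_0$ and $e_{n_j}$ contribute. Thus $Xf=0$.

We claim that
$$\int_{S_r(A)}(1-f)\,d\mu=o(r^2).\tag{2}$$

Fix a large $\ell$. Consider the compact family of rays leaving $A$ at angular distance at most $\pi$ from the corner of $N_0$. Only finitely many of them reach a singular point within length $\ell+1$. Cover the directions of these by a finite union $\mathcal D$ of open arcs of total length less than $1/\ell$.

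A geodesic meeting $N_0$ within distance $r$ of $A$ runs, in both time directions, within distance $r$ of parallel rays of this family. By compactness, the following holds for all small $r$: if its direction is outside $\mathcal D$, then it makes no other visit to the $r$-ball about $A$ within time $\ell$, forwards or backwards.

Call $n\in[0,n_j)$ *resonant* if the deck transformation taking $N_n$ to $N_0$ takes the direction of $\gamma_j$ into $\mathcal D$. For large $j$, at most $n_j/\ell$ indices are resonant.

The visits of $\gamma_j$ to the $r$-ball that meet a nonresonant level are $\ell$-separated in time. So there are at most $Cn_j/\ell+1$ of them. Each subtends an angle less than $\pi$ at $A$, and so meets at most $\pi/\beta+2$ levels.

Thus, for large $j$, the arc $\gamma_j$ comes within $r$ of $A$ in at most $C'n_j/\ell$ levels, with $C'$ independent of $\ell$ and $r$. In every other level, the whole sector of radius $r$ at $A$ lies on the $A$-side of $\gamma_j$. Letting $j\to\infty$, we see that the integral in (2) is at most $C''r^2/\ell$ for all small $r$. This proves (2).

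In the same way, $\int_{S_r(B)}f\,d\mu=o(r^2)$. This contradicts Lemma 4, with $f_A=1$ and $f_B=0$. ∎

## 4. Windows

We now set up the proof of Proposition 3. We may assume $o\in N_0$, so that
$$E(z)\in N[-\rho(|z|),\rho(|z|)]\qquad(z\in\Omega).\tag{3}$$
For an open interval $I$, define the open convex set
$$R(I)=\{u+t(1,\lambda):u\in J,\ t>0,\ \lambda\in I\}.$$
By (V), it meets $\Sigma$.

Put $\Sigma'=\Sigma\cap R((-\varepsilon,\varepsilon))$. Decrease $\varepsilon<1$ so that, for some $x_*>d$, every point of $\Sigma'$ other than $(d,0)$ has $x\ge x_*$. Every $s=(x,y)\in\Sigma'$ then satisfies $|s|\le3x$.

The *shadow* $\operatorname{sh}(s)$ of $s=(x,y)\in\Sigma'$ is the closure of the set of slopes of $s-u$, $u\in J$. It is $\{0\}$ if $y=0$. Otherwise it is the closed interval with endpoints $y/(x\pm d)$, which does not contain $0$. Note that $s\in R(I)$ if and only if $\operatorname{sh}(s)$ meets $I$.

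Suppose that $I=(a,b)\subset(-\varepsilon,\varepsilon)$ and that $s^\pm=(x^\pm,y^\pm)\in\Sigma'$ satisfy
$$\max\operatorname{sh}(s^-)=a,\qquad\min\operatorname{sh}(s^+)=b.$$
Then
$$y^-=ax^--|a|d,\qquad y^+=bx^++|b|d.\tag{4}$$
Let $W$ be the open segment $(s^-,s^+)$. Let $h$ be the signed distance to its line, negative at $0$. For $u\in J$, the vectors $s^--u$ and $s^+-u$ point to the right, with slopes at most $a$ and at least $b$ respectively. Therefore:

- $h<0$ on $J$, and $h$ increases strictly in each direction $(1,\lambda)$ with $a\le\lambda\le b$.
- Every ray from $J$ with slope in $I$ crosses $W$.
- The set $R(I)\cap\{h\ge0\}$ is bounded by $W$ and by the diverging rays from $s^-$ and $s^+$ of slopes $a$ and $b$. For $t>0$, its section $\{h=t\}$ is an open segment longer than $W$.

We call these data a *window*, denoted simply by $W$, if
$$Q(W):=R(I)\cap\{h\le0\}$$
contains no point of $\Sigma$.

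Given a window, choose $s\in\Sigma\cap R(I)$ minimising $h$, and call it the *apex*. A minimiser exists because $R(I)\cap\{h\le t\}$ is bounded, and it has $h(s)>0$. Let $T$ be the closed triangle $s^-s^+s$, and let $T^*$ be $T$ without its vertices. By (V),
$$Q(W)\cup T^*\subset U:=R(I)\cap\{h<h(s)\}\subset\Omega.$$
So the three edges of $T$ map to saddle connections. We call an edge a fold if its image is one.

The *children* of $W$ are:

- the edge $(s^-,s)$ with interval $(a,\min\operatorname{sh}s)$, if this interval is nonempty;
- the edge $(s,s^+)$ with interval $(\max\operatorname{sh}s,b)$, if this interval is nonempty.

A ray from $J$ with slope in the interval of a child $W'$ crosses first $W$ and then $W'$. Hence
$$Q(W')\subset Q(W)\cup T^*,\tag{5}$$
and each child is a window. The interval $I$ is covered by $\operatorname{sh}(s)$ and the intervals of the children.

**Lemma 6.** *If a window $W$ is a fold, its midpoint $c$ has slope in $[a,b]$ and satisfies $J+[0,2c]\subset\Omega$.*

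*Proof.* By (4),
$$y^++y^--b(x^++x^-)\le(b-a)(d-x^-),$$
$$y^++y^--a(x^++x^-)\ge(b-a)(x^+-d).$$
So $c$ has slope in $I$, unless one of $s^\pm$ equals $(d,0)$. If $s^-=(d,0)$, then $a=0$, the slope of $c$ is $b$, and $R(I)=\{0<y<b(x+d)\}$. The case $s^+=(d,0)$ is symmetric. In all cases, $u+tc\in R(I)$ for $u\in J$ and $t>0$.

Thus $\Pi=J+[0,2c]$ satisfies $\Pi\cap\{h\le0\}\subset J\cup Q(W)\subset\Omega$. The half-turn $\iota(z)=2c-z$ preserves $\Pi$ and changes the sign of $h$. Since $E(c)$ is a pole, $E\circ\iota=E$ near $W$. So $E\circ\iota$ continues $E$ over a neighbourhood of the other half of $\Pi$, with values in $N^\circ$. As $\Pi$ is convex and contains $0$, it lies in $\Omega$. ∎

**Lemma 7.** *The map $E$ is injective on $T^*$, except that an edge which is a fold is folded about its midpoint.*

*Proof.* Suppose $E(z)=E(z')$ for distinct $z,z'\in T^*$. Since the holonomy is $\pm1$, there is a translation or half-turn $g$ with $g(z')=z$ and $E\circ g=E$ near $z'$. This identity extends to the convex set $U\cap g^{-1}U$.

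No vertex $v$ of $T$ has $g(v)\in U$. Otherwise, following the segment $[z',v)$ would show that $E(g(v))$ is singular. It follows that
$$g(\overline W)\text{ does not meet }T\cap\{0<h<h(s)\}.\tag{6}$$
Indeed, the section of $U$ at such a height is longer than $W$, so it would contain an endpoint of $g(\overline W)$.

Use barycentric coordinates $t=(t_1,t_2,t_3)$ with respect to $s^-,s^+,s$.

*Suppose $g$ is a translation*, $g(t)=t+q$. Exchanging $z$ and $z'$ if necessary, assume $0\le q_3<1$. Slide $z'$ to $\overline W$ parallel to the edge $ss^-$, and slide $z$ by the same vector. This gives a point of $T\cap g(\overline W)$ with $t_3=q_3$. By (6), $q_3=0$. Then $q=(q_1,-q_1,0)$ with $0<|q_1|<1$. So $g$ sends an endpoint of $W$ into $W\subset U$, a contradiction.

*Suppose $g$ is a half-turn*, $g(t)=q-t$, where $q=t(z)+t(z')$. Then $0\le q_i<2$ and $\sum q_i=2$. If all $q_i<1$, then $0<q_3<1$, and the point
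$$(\kappa q_1,\kappa q_2,q_3),\qquad\kappa=\frac{1-q_3}{2-q_3},$$
lies in $T\cap g(\overline W)$. This contradicts (6).

So some $q_i\ge1$. Then $g$ sends the $i$-th vertex into $T$, hence to a vertex, and to a different one because $q_i<2$. Thus $g$ is the half-turn about the midpoint of an edge. The points $z,z'$ lie on this edge, and it is a fold. ∎

Suppose $W$ is not a fold. Let $D(W)$ be the component of $N^\circ\setminus E(W)$ containing the images of points just beyond $W$. By Lemma 7, it contains $E(T^*\setminus W)$.

For another open edge $W'$ of $T$ that is not a fold, let $D(W')$ be the component of $N^\circ\setminus E(W')$ that does not contain $E(T^*\setminus W')$. The two definitions agree when $W'$ is a child.

The set $E(\operatorname{int}T)\cup E(W')\cup D(W')$ is connected and misses the images of the other two edges. Hence, for the edges $W',W''$ of $T$ other than $W$,
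$$D(W')\subset D(W)\setminus E(T^*),\qquad D(W')\cap D(W'')=\emptyset,\tag{7}$$
whenever these sets are defined.

## 5. Proof of Proposition 3

**The tree of windows.** Choose $\xi$ so large that the shadows of the finitely many points of $\Sigma'\cap\{x\le\xi\}$ meet both $(-\varepsilon,0)$ and $(0,\varepsilon)$. Remove these shadows from $(-\varepsilon,\varepsilon)$. Let $I_0=(a_0,b_0)$ be the remaining component that contains all small positive numbers.

Its endpoints are endpoints of shadows of points $s_0^\pm$ with $x\le\xi$. These data form a window $W_0$, because $Q(W_0)\subset\{x\le\xi\}$. We have $a_0\le0<b_0$, and $a_0=0$ if $(d,0)\in\Sigma$.

Consider the tree consisting of $W_0$ and all its descendants. If it contains a fold, Lemma 6 proves the proposition. When $a_0=0$, the midpoint of that fold has $y>0$ by (4).

**Assume from now on that no window in the tree is a fold.** By Lemma 7 and (7), the interiors of the triangles of these windows embed in $N^\circ$, with pairwise disjoint images. We derive a contradiction in five steps.

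### Step 1. There are few apexes

Let $\nu(t)$ be the number of windows in the tree whose apex has $x\le t$. We show that
$$\nu(t)=o(t).\tag{8}$$

An apex lies on a rightward ray that has already crossed its window. So if the apex has $x\le t$, then at least two vertices of the triangle have $x\le t$, and hence norm at most $3t$. If the angle at the third vertex exceeds $\pi/2$, that vertex lies in the disc having the opposite side as diameter, so it has norm at most $6t$.

In either case, the angles at vertices of norm at most $6t$ sum to at least $\pi/2$. By (3), these corners map into $N[-\rho(7t),\rho(7t)]$, and their images have disjoint interiors. Each level has total singular angle $k\pi$. Thus $\nu(t)\le2k(2\rho(7t)+1)$, and Proposition 5 gives (8).

### Step 2. The main branch narrows

Define windows $W_j$ inductively, with intervals $I_j=(a_j,b_j)$ satisfying $a_j\le0<b_j$. Write $s_j^\pm$, $h_j$, $T_j$ for their data and $s_j=(x_j,y_j)$ for their apexes.

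- If $y_j\le0$, let $W_{j+1}$ be the child $(s_j,s_j^+)$. Then $b_{j+1}=b_j$.
- If $y_j>0$, let $W_{j+1}$ be the child $(s_j^-,s_j)$. Then $b_{j+1}=y_j/(x_j+d)<b_j$. In this case call $j$ an *upper step*, and put $\sigma_j=(s_j,s_j^+)$.

In both cases the required child exists.

We claim that $b_j\to0$. Let $\xi_j=\max(x_j^-,x_j^+)$. The pairs $(s_j^-,s_j^+)$ are distinct, so $\xi_j\to\infty$. The triangle $0s_j^-s_j^+$ has area at least
$$\tfrac12x_j^-x_j^+(b_j-a_j)\ge\tfrac12d\,\xi_jb_j.$$
By (5), it lies in $\overline{Q(W_0)}\cup T_0\cup\dots\cup T_{j-1}$. So $E$ is injective almost everywhere on its part outside $Q(W_0)$. By (3), its area is therefore at most
$$\operatorname{area}Q(W_0)+(2\rho(3\xi_j)+1)\operatorname{area}M=o(\xi_j).$$
Hence $b_j\to0$.

### Step 3. Infinitely many upper steps have $y_j\le H$

By (V), the region $\{0<y<H,\ y<\delta x\}$ meets $\Sigma$ for every $\delta>0$. So there are points $s'=(x',y')\in\Sigma'$ with $0<y'<H$ and with $\lambda=y'/(x'+d)$ arbitrarily small.

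Choose $j$ with $b_{j+1}\le\lambda<b_j$. Then $j$ is an upper step and $s'\in R(I_j)$.

Suppose $y_j>y'$. From $y_j=b_{j+1}(x_j+d)$ and $y'\ge b_{j+1}(x'+d)$ we obtain
$$0<y_j-y'\le b_{j+1}(x_j-x').$$
Thus $s_j-s'$ points to the right and has slope in $I_j$. This gives $h_j(s_j)>h_j(s')$, contrary to the choice of the apex. Hence $y_j\le H$.

As $\lambda\to0$, we have $j\to\infty$. The apexes at upper steps are distinct, so also $x_j\to\infty$. We have found upper steps with
$$x_j\to\infty,\qquad b_{j+1}\le H/x_j.\tag{9}$$

### Step 4. A cover by $O(x_j)$ shadows

By (7), the sets $D(\sigma_i)$, for those $\sigma_i$ that are not folds, are pairwise disjoint. Each has confined frontier. So any one that is not confined contains one of the two components of $N^\circ\setminus N[-n,n]$ for large $n$. At most two of them can do this.

Fix $j_0$ such that, for every upper step $i\ge j_0$, either $\sigma_i$ is a fold or $D(\sigma_i)$ is confined.

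Let $j\ge j_0$ be an upper step. Let $\mathcal W_j$ consist of the following windows, for each upper step $i\in[j_0,j]$:

- the window $W_i$;
- if $\sigma_i$ is a child of $W_i$, that child and all its descendants.

We show that
$$|\mathcal W_j|=O(x_j).\tag{10}$$

For $i\le j$, the point $s_j$ lies in $\Sigma\cap R(I_i)$, so $h_i(s_j)>0$. Hence the segment $[0,s_j]$ crosses $W_{j_0},\dots,W_j$ in order. The parts of $T_{j_0},\dots,T_j$ on or above its line form a polygon $Z$.

The boundary of $Z$ consists of the edges $\sigma_i$, for the upper steps $i\in[j_0,j]$, and a path $\gamma$. This path runs from $s_{j_0}^+$ along $W_{j_0}$ and then along $[0,s_j]$ to $s_j$. By (3), $E(\gamma)\subset N[-n,n]$ with $n=O(x_j)$.

Let $G$ be the union of $E(Z)\cap N^\circ$ and the sets $D(\sigma_i)$ attached to those edges $\sigma_i$ of $Z$ that are not folds. It is confined, and closed in $N^\circ$.

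Every point of $E(\sigma_i)$ is interior to $G$. For a fold, both sides lie in $E(Z)$. Otherwise, one side lies in $E(Z)$ and the other in $D(\sigma_i)$. So the frontier of $G$ lies in $E(\gamma)$.

The two components of $N^\circ\setminus N[-n,n]$ miss this frontier and are not confined. They therefore miss $G$, and $G\subset N[-n,n]$.

Suppose there are $v$ upper steps in $[j_0,j]$. Then $Z$ has $v+1$ singular vertices and one further corner, of angle less than $\pi$. So its angles at singular vertices sum to at least $(v-1)\pi$. Each of the other windows in $\mathcal W_j$ contributes a triangle in some $D(\sigma_i)$, with angle sum $\pi$. All these corners have disjoint interiors in $N[-n,n]$. Thus
$$|\mathcal W_j|\le k(2n+1)+1,$$
which proves (10).

In particular, the subtrees included in $\mathcal W_j$ are finite. The interval of a window with finitely many descendants is covered by the shadows of its apex and of their apexes. Therefore the shadows of the apexes of $\mathcal W_j$ cover $[b_{j+1},b_{j_0})$.

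### Step 5. The shadows are too short

Every apex $(x,y)$ of a window in $\mathcal W_j$ has $y>0$, and hence $x\ge x_*>d$. For the measure $d\lambda/\lambda$, its shadow has length
$$\log\frac{x+d}{x-d}\le\frac Cx.$$
Split the apexes according to whether $x\le x_j$. Summation by parts, together with (8) and (10), gives
$$\log\frac{b_{j_0}}{b_{j+1}}\le C\left(\frac{\nu(x_j)}{x_j}+\int_{x_*}^{x_j}\frac{\nu(t)}{t^2}\,dt+\frac{|\mathcal W_j|}{x_j}\right)=o(\log x_j).$$
Along the upper steps in (9), the left side is at least $\log x_j-O(1)$. This contradiction proves Proposition 3. ∎

## 6. Proofs of the theorems

The reverse of a periodic orbit is periodic, so it suffices to consider directions modulo $\pi$.

### Proof of Theorem 1

Let $p\in N^\circ$, let $\theta$ be a direction, and let $\varepsilon>0$. Apply Proposition 3 with $o=p$ and a short segment $J$ in direction $\theta$. We obtain a geodesic segment from $p$ to a pole, of some length $\ell>0$, with direction within $\varepsilon$ of $\theta$.

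Now take this pole as the origin and this segment along the $x$-axis. Then $E(-z)=E(z)$ and $E(\ell,0)=p$. Choose $d>\ell$ with $J=(-d,d)\times\{0\}\subset\Omega$, and apply Proposition 3 again to obtain $c$. For $z$ near $J$,
$$E(z+2c)=E\big(2c-(z+2c)\big)=E(-z)=E(z).\tag{11}$$

So for every $u\in J$, the segment $[u,u+2c]\subset\Omega$ maps to a closed geodesic. For $u=(\ell,0)$, this geodesic passes through $p$, and its direction is within $2\varepsilon$ of $\theta$. Projecting to $M$ proves the theorem. ∎

### Proof of Theorem 2

For types 2 and 3, this follows from Theorem 1. For type 1, lift $P$ to $N$ and identify directions in $P$ with directions in $N$.

Call a point *good* if it lies on a closed geodesic that avoids the poles and has direction in $\Theta$. Since $P$ is compact, it suffices to show that each of its points has a punctured neighbourhood in $P$ consisting of good points.

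We use one observation. In a periodic plane strip that maps to closed geodesics, the preimages of poles are uniformly separated. So only finitely many lines of the strip meet a pole.

*Nonsingular points.* Let $p\in N^\circ$. By the proof of Theorem 1, two closed geodesics pass through $p$ with nonparallel directions in $\Theta$. Each is the central line of a thin periodic strip whose other lines avoid the poles. Every point near $p$, other than $p$, lies in both strips and off at least one central line. So it is good.

*Singular points.* We treat $A$; the argument for $B$ is the same. Parametrise the rays leaving $A$ in $N$ by an angle $\psi\in\mathbb R$, and fix $\psi_0$.

Apply Proposition 3 to an initial open piece $J$ of the ray $\psi_0$, with $E(-d,0)=A$. The open diagonal from $(-d,0)$ to $2c+(d,0)$ lies in $\Pi$. It maps to a fold leaving $A$ at an angle $\psi_1$ as close to $\psi_0$ as we wish.

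Apply Proposition 3 again at the pole of this fold, with $J$ the whole open fold. The new vector $c$ makes a small positive angle $\phi$ with $J$. By (11), the open strip $J+\mathbb Rc$ maps to closed geodesics. Its boundary contains the left endpoint of $J$, which maps to $A$, and its lines near the boundary avoid the poles.

Put $\psi=\psi_1+\phi$. We have shown that a small open half-disc at $A$, with angles in $(\psi-\pi,\psi)$, is covered by pole-free closed geodesics parallel to the ray $\psi$. The angles $\psi$ obtained in this way are dense in $\mathbb R$.

Given any angle $\omega$, choose such a $\psi\in(\omega,\omega+\pi)$ whose direction lies in $\Theta$. Its half-disc consists of good points, and its open range of angles contains $\omega$. Finitely many of these ranges cover the compact range of angles of the corner of $P$ at $A$. So all points of $P\setminus\{A\}$ near $A$ are good. ∎

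## References

[BGKT] M. Boshernitzan, G. Galperin, T. Krüger, S. Troubetzkoy, *Periodic billiard orbits are dense in rational polygons*, Trans. Amer. Math. Soc. 350 (1998), 3523–3535.

[CHK] B. Cipra, R. Hanson, A. Kolan, *Periodic trajectories in right-triangle billiards*, Phys. Rev. E 52 (1995), 2066.

[F] G. Forni, *Existence of a periodic orbit for billiards in polygons*, arXiv:2606.10102.

[FM] G. Forni, N. Moll, *Cohomological equation for geodesic flows on flat surfaces*, preprint.

[GK] V. Guillemin, D. Kazhdan, *Some inverse spectral results for negatively curved 2-manifolds*, Topology 19 (1980), 301–312.

[M] H. Masur, *Closed trajectories for quadratic differentials with an application to billiards*, Duke Math. J. 53 (1986), 307–314.

[NPS] D.-M. Nguyen, H. Pan, W. Su, *Existence of closed geodesics through a regular point on translation surfaces*, arXiv:1712.09066.

[O] OpenAI, *Ergodicity of triangular billiards with an irrational angle*, preprint, 25 September 2026, github.com/openai/math.

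[T1] S. Troubetzkoy, *Periodic billiard orbits in right triangles*, Ann. Inst. Fourier 55 (2005); arXiv:math/0405280.

[T2] S. Troubetzkoy, *Periodic billiard orbits in right triangles II*, arXiv:math/0505637.

[V] Ya. Vorobets, *Periodic geodesics on translation surfaces*, arXiv:math/0307249.
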